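\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\def\ZZ{\mathbb Z}\def\QQ{\mathbb Q}\def\CC{\mathbb C}\def\PP{\mathbb P}\def\AA{\mathbb A}
\def\cC{\mathcal C}\def\cD{\mathcal D}\def\cG{\mathcal G}\def\cH{\mathcal H}
\def\cK{\mathcal K}\def\cM{\mathcal M}\def\cN{\mathcal N}\def\cO{\mathcal O}
\def\cT{\mathcal T}\def\cU{\mathcal U}\def\cX{\mathcal X}\def\cY{\mathcal Y}\def\cZ{\mathcal Z}
\def\M{\overline{\mathrm M}}
\DeclareMathOperator{\RHom}{RHom}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\wt}{wt}\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Spec}{Spec}
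\def\SL{\mathrm{SL}}\def\PGL{\mathrm{PGL}}

\begin{document}
\title{Derived categories of modular compactifications of $\mathrm M_{0,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the theorem of Castravet and Tevelev on $\M_{0,n}$ to every projective modular compactification of $\mathrm M_{0,n}$ by nodal curves with smooth, possibly colliding, marked points. Each has a full exceptional collection over $\ZZ$, equivariant under all permutations of the markings that preserve the moduli problem. We determine which of these compactifications are projective, and show that projectivity cannot be omitted for any $n\ge6$.
\end{abstract}
\maketitle

\section{Introduction}

Castravet and Tevelev \cite{CT} proved the conjecture of Manin and Orlov that $\M_{0,n}$, over $\CC$, has a full $S_n$-equivariant exceptional collection. The space $\M_{0,n}$ is one of a large family of smooth modular compactifications $\M_\cK$ of $\mathrm M_{0,n}$, indexed by simplicial complexes (Definition~\ref{complex}). Our main result is the following.

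\begin{thm}\label{main}
If $\M_\cK$ is projective, then it has a full exceptional collection over $\ZZ$ which is equivariant under the group $\Aut(\cK)\subset S_n$. In particular, over any field, $K_0(\M_\cK)$ is a permutation $\Aut(\cK)$-lattice.
\end{thm}

We write $D(X)$ for the dg category of perfect complexes. Objects $E_1,\dots,E_r$ form an \emph{exceptional collection over $\ZZ$} if $\RHom(E_i,E_i)=\ZZ$ and $\RHom(E_i,E_j)=0$ for $i>j$. It is \emph{full} if it generates the category. It is \emph{$\Gamma$-equivariant} if it splits into consecutive blocks, each a $\Gamma$-orbit of mutually orthogonal objects, and every object can be linearized under its stabilizer. On a projective scheme these properties survive base change to any field.

\begin{defn}\label{complex}
Let $N$ be a set with $n\ge3$ elements. A \emph{collision complex} is a simplicial complex $\cK$ with vertex set $N$ such that $N$ is not a union of two faces. A nodal curve of genus $0$ with smooth points marked by $N$ is \emph{$\cK$-stable} if
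\begin{itemize}
\item markings which coincide form a face;
\item the markings on a component with exactly one node do not form a face;
\item every component with exactly two nodes carries a marking.
\end{itemize}
The moduli space $\M_\cK$ of these curves is a smooth proper algebraic space over $\ZZ$, see \cite{Smyth,MSAX} and \cite{AG}.
\end{defn}

\noindent{\bf Motivation and discussion.}
The complex with no edges gives $\M_{0,n}$. The complexes $\{I:\sum_{i\in I}a_i\le1\}$ give the Hassett spaces \cite{Hassett}. Equivariant collections on Hassett spaces over $\CC$ are constructed in \cite[Theorem~2.11]{CT}, building on \cite{CT1,CT2}, when the weights $a_1\ge\dots\ge a_n$ satisfy $a_1=1$ or $a_j>2/j$ for some $j$. On the toric side, Sanchez \cite{Sanchez} found invariant collections of line bundles on Losev--Manin spaces, and Wuebben \cite{Wuebben} treats all smooth complex toric Fano varieties. Bakhtary \cite{Bakhtary} constructs a tilting bundle on $\M_{0,n}$ over any field, without equivariance.

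\medskip\noindent{\bf Projectivity.}
The hypothesis of Theorem~\ref{main} amounts to a system of linear inequalities. For weights $a=(a_i)_{i\in N}$, put $a(I)=\sum_{i\in I}a_i$ and $I^c=N\setminus I$.

\begin{thm}\label{criterion}
The following are equivalent:
\begin{enumerate}
\item $\M_\cK$ is projective over $\ZZ$;
\item $\M_\cK$ is projective over some field;
\item there are positive weights such that $a(I)<a(I^c)$ for every face $I$.
\end{enumerate}
\end{thm}

Hassett spaces are a very small part of this range. Let $n\ge5$ and $s=\lfloor\frac{n-1}2\rfloor$. Any family of $s$-element sets, together with all smaller sets, satisfies (3). This gives $2^{\binom ns}$ projective moduli problems, of which at most $2^{n^2}$ are defined by Hassett weights.

\medskip\noindent{\bf Sharpness.}
One would like Theorem~\ref{main} to hold for every $\cK$. For $n\le5$ it does, since $\M_\cK$ has dimension at most $2$ and is therefore projective. For all larger $n$ even its consequence for $K_0$ is false.

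\begin{thm}\label{sharp}
Work over a field. For every $n\ge6$ there is a collision complex $\cK$ such that $K_0(\M_\cK)$ is not a permutation $\Aut(\cK)$-lattice. On the other hand, $K_0(\M_\cK)$ is stably permutation for every $\cK$.
\end{thm}

\noindent{\bf Arithmetic aspects.}
Decompositions for twisted forms over a general base are predicted in the introduction of \cite{CT}. Working over $\ZZ$ gives them in all characteristics at once.

\begin{cor}\label{forms}
Let $\M_\cK$ be projective, let $\Gamma=\Aut(\cK)$, and let $\Gamma_1,\dots,\Gamma_\ell$ be the stabilizers of representatives of the blocks in Theorem~\ref{main}. For every $\Gamma$-torsor $P\to B$ over a noetherian scheme, the twisted form $\cM=(P\times\M_\cK)/\Gamma$ has a $B$-linear semi-orthogonal decomposition
$$D(\cM)=\langle D(P/\Gamma_1),\dots,D(P/\Gamma_\ell)\rangle.$$
\end{cor}

\noindent{\bf Strategy of the proof.}
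As in \cite{CT}, blow-ups reduce the problem to Kirwan resolutions of GIT quotients of $(\PP^1)^n$ (Section~\ref{reduction}). We then work on the semistable stack, using the windows of \cite{Teleman,HL,BFK}. Section~\ref{windows} proves the required statements about windows over $\ZZ$.

The main step is Theorem~\ref{stack}. We allow windows of every sufficiently large size at the strictly semistable points, and this makes an induction on the number of distinct weights possible. In the inductive step, a single weight estimate shows that the window is compatible with the projective bundle decomposition for the lightest points. This estimate replaces the separate proofs of exceptionality and fullness on heavy/light spaces in \cite{CT,CT2}, which we do not use. Section~\ref{kirwan} passes from the stack to the Kirwan resolution, and Section~\ref{nonproj} proves Theorem~\ref{sharp}. We do not claim that our collections are strong or consist of vector bundles.

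\section{Reduction to Kirwan resolutions of GIT quotients}\label{reduction}

We combine equivariant collections by means of the following lemma, usually without comment.

\begin{lemma}\label{glue}
Suppose $\Gamma$ permutes the components of a semi-orthogonal decomposition, and the components in each orbit are consecutive and mutually orthogonal. If each component has a full exceptional collection equivariant under its stabilizer, then the whole category has a full $\Gamma$-equivariant exceptional collection.
\end{lemma}

\begin{proof}
Choose a collection in one component of each orbit and translate it to the others. By orthogonality, the translates of each block can be grouped into one block.
\end{proof}

We recall the standard description of reduction morphisms, see \cite[\S4]{Hassett} and \cite{MSAX}. An inclusion $\cK\subset\cK'$ gives a morphism $\M_\cK\to\M_{\cK'}$, which contracts the tails whose markings form a face of $\cK'$. Suppose that $\cK'\setminus\cK$ consists of maximal faces $I_1,\dots,I_s$. Let $\Delta_k\subset\M_{\cK'}$ be the locus, of codimension $|I_k|-1$, where the markings in $I_k$ coincide. A normal direction to $\Delta_k$ is a tail on which these markings are not all equal, and $\M_\cK$ is the iterated blow-up of the $\Delta_k$.

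Some of these loci meet if and only if the corresponding faces are pairwise disjoint. The intersection is then transversal and equals $\M_{\cK''}$. Here the vertex set of $\cK''$ is obtained from $N$ by shrinking each of these faces to a point, and a set is a face if its preimage lies in $\cK'$.

Orlov's blow-up theorem \cite{Orlov} holds for algebraic spaces over $\ZZ$ \cite{BS}. It gives a semi-orthogonal decomposition
\begin{equation}\label{blowup}
D(\M_\cK)=\Bigl\langle\, D\bigl(\textstyle\bigcap_{j_k>0}\Delta_k\bigr)\ :\ 0\le j_k\le|I_k|-2\,\Bigr\rangle.
\end{equation}
A component is embedded by pulling back to the corresponding intersection of exceptional divisors $E_k$, pushing forward, and twisting by $\sum j_kE_k$. The components are ordered by decreasing $\sum j_k$, and those with the same sum are orthogonal. This is the decomposition of \cite[Lemma~2.6]{CT}; locally it is an external product of decompositions for single blow-ups. It satisfies the hypotheses of Lemma~\ref{glue} on the action for any group preserving $\cK$ and $\cK'$.

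\begin{notn}\label{generic}
Given positive real weights $a$, call $I$ \emph{light}, \emph{balanced} or \emph{heavy} according as $a(I)$ is less than, equal to or greater than $a(I^c)$. Let $N=N_1\sqcup\dots\sqcup N_s$ be the partition into level sets of $a$, and let $\Gamma_a=\prod S_{N_k}$. We call $a$ \emph{generic} if its distinct values are linearly independent over $\QQ$. A set is then balanced if and only if it contains exactly half of each $N_k$.

If $a$ is generic and all singletons are light, the light sets form a collision complex $\cK_a$, and we write $\M_a=\M_{\cK_a}$. This is the Hassett space with weights slightly larger than $2a_i/a(N)$, so it is projective over $\ZZ$.
\end{notn}

Condition (3) of Theorem~\ref{criterion} defines an open convex $\Aut(\cK)$-invariant set of weights. If it is nonempty, then averaging and perturbing gives
\begin{equation}\label{choice}
\text{a generic $a$ with $\cK\subset\cK_a$ and $\Aut(\cK)\subset\Gamma_a$.}
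\end{equation}

\begin{proof}[Proof of Theorem~\ref{criterion}]
If (3) holds, then $\M_\cK$ is an iterated blow-up of $\M_a$ by \eqref{choice}. So (3) implies (1), and clearly (1) implies (2).

Assume (2), over an algebraically closed field. We first find positive weights such that
\begin{equation}\label{weak}
a(I)\le a(I^c)\text{ for every face $I$, with strict inequality if }|I^c|\ge3.
\end{equation}
For $n\le4$ equal weights work, so let $n\ge5$. Let $f_i\subset\M_{0,n}$ be a general fiber of the map forgetting $i$. It has degree $1$ on each boundary divisor $\delta_{ij}$ and degree $0$ on the others.

For $3\le|I|\le n-2$, define a curve $\ell_I\subset\delta_I$ as follows. Fix general positions of the markings in $I^c$. Let the markings in $I$ move along a general line in the space $\PP^{|I|-2}$ of configurations on $\AA^1$ modulo affine transformations. Then $\ell_I$ has degree $1$ on $\delta_{jk}$ for $j,k\in I$, degree $-1$ on $\delta_I$, and degree $0$ on the other boundary divisors. For $|I|=n-1$ define $\ell_I$ in the same way, with the remaining marking at infinity; there is then no divisor $\delta_I$. For $|I|\le2$ put $\ell_I=0$. Boundary divisors generate the Picard group \cite{Keel}, so comparing degrees gives the numerical equivalence
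\begin{equation}\label{curves}
\sum_{i\in I^c}f_i-\sum_{i\in I}f_i\equiv2\ell_{I^c}-2\ell_I\qquad(\emptyset\ne I\ne N).
\end{equation}

Let $A$ be the pull-back of an ample divisor on $\M_\cK$, and put $a_i=A\cdot f_i$. This is positive because $f_i$ meets $\mathrm M_{0,n}$. If $I$ is a nonempty face, then $\ell_I$ is contracted in $\M_\cK$, while $\ell_{I^c}$ is not contracted when $|I^c|\ge3$. Thus \eqref{curves} implies \eqref{weak}.

It remains to deal with faces whose complement is a pair. Any two such pairs meet, since two faces do not cover $N$. So the pairs either have a common element or form a triangle. Increase slightly the weight of a common element, or increase equally the weights of the three vertices of the triangle. All inequalities in \eqref{weak} become strict.
\end{proof}

The following special case of Theorem~\ref{main} will be proved in Section~\ref{kirwan}.

\begin{thm}\label{GIT}
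If $a$ is generic and all singletons are light, then $\M_a$ has a full $\Gamma_a$-equivariant exceptional collection over $\ZZ$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main}, assuming Theorem~\ref{GIT}]
We use induction on $n$. Choose $a$ as in \eqref{choice}. Pass from $\cK_a$ to $\cK$ by deleting one $\Aut(\cK)$-orbit of maximal faces at a time, and apply \eqref{blowup} at each step. Every nonempty intersection of centers is a space $\M_{\cK''}$ with fewer markings. It is projective, so by induction it has a full collection equivariant under its stabilizer. We conclude by Theorem~\ref{GIT} and Lemma~\ref{glue}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{forms}]
A $\Gamma_k$-linearized object on $\M_\cK$ descends to
$$(P\times\M_\cK)/\Gamma_k=\cM\times_B(P/\Gamma_k).$$
There it is the kernel of a $B$-linear functor $D(P/\Gamma_k)\to D(\cM)$. After the base change $P\to B$, these functors become the embeddings of the blocks of Theorem~\ref{main}. Being a semi-orthogonal decomposition can be checked after faithfully flat base change \cite{BS}.
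\end{proof}

\section{Windows on the stack of points on $\PP^1$}\label{windows}

In this section and the next, $N$ is any finite set, possibly empty. The arguments work verbatim over $\ZZ$ and over a field. Our stacks are regular, so bounded coherent complexes are perfect. In particular, perfect complexes extend from open substacks.

\begin{notn}
Let $\cZ_N=[(\PP^1)^N/\SL_2]$. For an open substack $\cU$, the center of $\SL_2$ splits $D(\cU)$ into summands $D^\epsilon(\cU)$, $\epsilon\in\ZZ/2$. The even summand is the category of the corresponding $\PGL_2$-quotient.

Let $T\subset\SL_2$ be the torus fixing $0$ and $\infty$. We normalize its characters so that $\cO(1)$ has weight $1$ at $\infty$ and weight $-1$ at $0$. For $I\subset N$, let $z_I$ be the configuration with the markings in $I$ at $\infty$ and the others at $0$. If $F$ is defined near $z_I$, then $F_{I,w}$ denotes the summand of weight $w$ in its derived restriction to $z_I$, and
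$$\wt_IF=\{w:F_{I,w}\ne0\}.$$
The Weyl group gives $\wt_{I^c}F=-\wt_IF$. An inequality such as $\wt_IF\le w$ refers to all elements of the set.

For $I\neq\emptyset$, let $S_I\subset\cZ_N$ be the locus where the markings in $I$ coincide and differ from all the others. Its normal bundle $\cN$ has rank $|I|-1$ and has weight $2$ at $z_I$. Let $\cO_{S_I}(w)$ be the pull-back of $\cO(w)$ under the map recording the common position of the markings in $I$. It is linearized under the stabilizer of $I$. Note that $z_J\in S_I$ only if $J=I$ or $J=I^c$.
\end{notn}

\begin{lemma}\label{local}
Suppose $S=S_I$ is a closed substack of the open substack $\cU$. Let $c=|I|-1$ and $F\in D(\cU)$.
\begin{enumerate}
\item[(a)] If $\wt_IF\le w$, then $\RHom(F,\cO_S(w))\cong F_{I,w}^\vee$.
\item[(b)] If $\wt_IF\ge w-2c$, then $\RHom(\cO_S(w),F)\cong F_{I,w-2c}[-c]$.
\item[(c)] The sheaf $\cO_S(w)$ is exceptional, with weights $w,w-2,\dots,w-2c$ at $z_I$.
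\item[(d)] If $\wt_IF>-2c$, then $R\Gamma(\cU,F)\cong R\Gamma(\cU\setminus S,F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $S=[\AA^{I^c}/(T\ltimes\mathbb G_a)]$. The coordinates on $\AA^{I^c}$ and on $\mathbb G_a$ all have weight $2$. Let $H\in D(S)$ have nonnegative weights at $z_I$. By the graded Nakayama lemma, $M=R\Gamma(\AA^{I^c},H)$ has nonnegative weights, and its part of weight $0$ is $H_{I,0}$. Now $R\Gamma(S,H)$ is the part of weight $0$ of the normalized cobar complex computing $R\Gamma(\mathbb G_a,M)$. All terms of that complex other than $M$ have positive weights. Hence
\begin{equation}\label{stratum}
R\Gamma(S,H)\cong H_{I,0}.
\end{equation}
Applying this to $F^\vee|_S(w)$ gives (a). Applying it to $F|_S\otimes\det\cN(-w)$ gives (b), by duality for $S\subset\cU$. The derived restriction of $\cO_S(w)$ to $S$ has cohomology sheaves $\Lambda^j\cN^\vee(w)$, which together with (a) gives (c). Finally, the local cohomology of $F$ along $S$ has an exhaustive filtration with quotients
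$$R\Gamma\bigl(S,F|_S\otimes\det\cN\otimes(\Sym^j\cN^\vee)^\vee\bigr)[-c],\qquad j\ge0.$$
Under the hypothesis of (d) they vanish by \eqref{stratum}.
\end{proof}

In the situation of (a), let $F'$ be the fiber of the coevaluation map
\begin{equation}\label{mutation}
F\longrightarrow\RHom(F,\cO_S(w))^\vee\otimes\cO_S(w).
\end{equation}
Then $\RHom(F',\cO_S(w))=0$, so $w\notin\wt_IF'$ by (a). We say that $F'$ is obtained by \emph{removing the top weight}. This does not change $F$ outside $S$, and any new weights lie in $[w-2c,w)$. Dually, the evaluation map and (b) remove a bottom weight $w$, and any new weights lie in $(w,w+2c]$.

A \emph{heavy family} is a family $\cH$ of nonempty, pairwise intersecting subsets of $N$ which is closed under enlargement. Let $\cX_\cH\subset\cZ_N$ be the open substack where, for each $I\in\cH$, the markings in $I$ are not all equal.

\begin{prop}\label{window}
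Let $\cH\subset\cH'$ be heavy families. For each $I\in\cH'\setminus\cH$, let $W_I$ be a string of $|I|-1$ consecutive integers of parity $\epsilon$. Then restriction is an equivalence
$$\{F\in D^\epsilon(\cX_\cH):\wt_IF\subset W_I\text{ for all }I\in\cH'\setminus\cH\}\ \cong\ D^\epsilon(\cX_{\cH'}).$$
\end{prop}

\begin{proof}
Adding the sets in order of decreasing size, we may assume that $\cH'=\cH\cup\{I\}$. Then $\cX_\cH\setminus\cX_{\cH'}=S_I$. Full faithfulness is Lemma~\ref{local}(d), applied to $F_1^\vee\otimes F_2$. For essential surjectivity, extend an object to $\cX_\cH$, remove its top weights while they lie above $W_I$, and then remove its bottom weights while they lie below $W_I$. Since $W_I$ has $|I|-1$ elements, the second process creates no weights above $W_I$. If $|I|=1$, then $W_I$ is empty, no step creates new weights, and we remove them all.
\end{proof}

\begin{notn}
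For positive weights $a$, the heavy sets form a heavy family. Let $\cX_a$ be the corresponding stack, the semistable stack. For a function $\tau$ on the balanced sets, with values of parity $\epsilon$, put
$$\cD_a(\tau)=\{F\in D^\epsilon(\cX_a):\wt_IF\le\tau(I)\text{ for all balanced }I\}.$$
Thus the weights at $z_I$ lie in $[-\tau(I^c),\tau(I)]$. For an integer $m$, the notation $\cD_a(m)$ means that $\tau$ is constant with value $m$ and that $\epsilon$ is the parity of $m$.
\end{notn}

\begin{lemma}\label{shrink}
Let $\Gamma\subset\Gamma_a$ preserve $\tau$, and let $\Omega$ be a $\Gamma$-orbit of nonempty balanced sets. Let $\tau'$ be obtained by lowering $\tau$ by $2$ on $\Omega$. Suppose that
$$\tau(I)+\tau'(I^c)\ge2(|I|-1)\qquad\text{for }I\in\Omega.$$
Then the sheaves $E_I=\cO_{S_I}(\tau(I))$, $I\in\Omega$, are mutually orthogonal exceptional objects, and
$$\cD_a(\tau)=\bigl\langle\{E_I\}_{I\in\Omega},\ \cD_a(\tau')\bigr\rangle.$$
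\end{lemma}

\begin{proof}
Every set properly containing $I$ is heavy, so $S_I$ is closed in $\cX_a$. By Lemma~\ref{local}(c) and the hypothesis, $\wt_IE_I\le\tau(I)$, and $\wt_JE_I\le\tau'(J)$ for every balanced $J\ne I$. Hence $E_I\in\cD_a(\tau)$, and all the required orthogonalities follow from Lemma~\ref{local}(a). Applying \eqref{mutation} once for each $I\in\Omega$ takes any object of $\cD_a(\tau)$ into $\cD_a(\tau')$.
\end{proof}

\section{Equivariant exceptional collections on the semistable stacks}

The goal of this section is the following theorem.

\begin{thm}\label{stack}
Let $a$ be generic, $n=|N|\ge0$, and $2m\ge n-4$. Then $\cD_a(m)$ has a full $\Gamma_a$-equivariant exceptional collection over $\ZZ$.
\end{thm}

\begin{lemma}\label{estimate}
Let $H$ be a $T$-equivariant perfect complex on $(\PP^1)^Q$. If $\wt_JH\le w+2|Q\setminus J|$ for all $J\subset Q$, then all weights of $R\Gamma((\PP^1)^Q,H)$ are at most $w$.
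\end{lemma}

\begin{proof}
By induction and base change it suffices to treat one factor. The coordinate on $\PP^1\setminus\{0\}$ has weight $-2$. By graded Nakayama, the weights of $R\Gamma(\PP^1\setminus\{0\},H)$ are therefore bounded by the top weight of $H|_\infty$. The local cohomology at $0$ is filtered by shifts of $H|_0$, twisted by positive powers of the tangent line at $0$. That line has weight $-2$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stack}]
We use induction on the number of distinct weights.

Suppose first that $N=\emptyset$. Then $\cX_a=B\SL_2$, the empty set is balanced, and $\cD_a(m)$ consists of complexes of representations of parity $m$ with weights in $[-m,m]$. It is zero for $m<0$. For $m\ge0$, let $V_m=R\Gamma(\PP^1,\cO(m))$. Adjunction and \eqref{stratum}, applied to $[\PP^1/\SL_2]$, give $\RHom(F,V_m)\cong F_{\emptyset,m}^\vee$ for $F\in\cD_a(m)$. As in \eqref{mutation}, it follows that $V_m$ is exceptional and $\cD_a(m)=\langle V_m,\cD_a(m-2)\rangle$.

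Now let $N\ne\emptyset$. Let $b$ be the smallest weight, let $Q$ be the set of markings of weight $b$, and let $P=N\setminus Q$. Put $q=|Q|$ and $r=\lceil|P|/2\rceil$. The weights $a'=(a_i-b)_{i\in P}$ are generic.

\smallskip\noindent{\bf Step 1: shrinking the window.}
We may assume that
\begin{equation}\label{k}
m=r-2+k,\qquad k\in\{\lfloor q/2\rfloor,\ \lfloor q/2\rfloor+1\}.
\end{equation}
Indeed, if there are no balanced sets, then only the parity of $m$ matters. Otherwise they all have size $n/2$, and \eqref{k} says that $m$ is $n/2-2$ or $n/2-1$. Lemma~\ref{shrink} lowers $m$ by $2$ as long as $m\ge n/2$.

\smallskip\noindent{\bf Step 2: crossing walls.}
Consider the weights $a^t=(a_i-t)$ for $0\le t<b$. We have
$$a^t(I)-a^t(I^c)=a(I)-a(I^c)-t(|I|-|I^c|).$$
Sets balanced for $a$ remain balanced. At finitely many times $t$ there are also new balanced pairs $(I,I^c)$, and we may name them so that $|I|<|I^c|$. The set $I^c$ is heavy just before such a time, and $I$ is heavy just after it.

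Fix such a $t$. Choose a $\Gamma_a$-invariant function $\tau$, of the parity of $m$, which equals $m$ on the old balanced sets and satisfies
$$\tau(I)+\tau(I^c)=2(|I^c|-2)$$
on the new pairs. By Proposition~\ref{window}, $\cD_{a^t}(\tau)\cong\cD_{a^{t-\eta}}(m)$ for small $\eta>0$. Using Lemma~\ref{shrink}, lower the values $\tau(I)$, one orbit at a time, until $\tau(I)+\tau(I^c)=2(|I|-2)$. Each step splits off an equivariant block. By Proposition~\ref{window}, the remaining category is $\cD_{a^{t+\eta}}(m)$.

These equivalences are restriction functors on invariant subcategories, so they are $\Gamma_a$-equivariant. It therefore suffices to treat $\cD_{a^t}(m)$ for $t$ close to $b$.

\smallskip\noindent{\bf Step 3: forgetting the lightest points.}
Let $\cY\subset\cZ_N$ be the preimage of $\cX_{a'}\subset\cZ_P$. The projection $\pi:\cY\to\cX_{a'}$ is a $(\PP^1)^Q$-bundle. The stack $\cY$ is defined by the heavy family of sets whose intersection with $P$ is heavy for $a'$. For $t$ close to $b$, the additional heavy sets of $a^t$ are the sets $R\cup J$, where $R\subset P$ is balanced for $a'$, $J\subset Q$, and $|J|>q/2$. The balanced sets of $a^t$ are the sets $R\cup J$ with $|J|=q/2$. In both cases $|R|=r$.

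Let $\cG\subset D(\cY)$ consist of the objects $F$ of parity $m$ such that
\begin{equation}\label{G}
\wt_{R\cup J}F\le r-2+\max(k,\,2|J|-k)
\end{equation}
for every balanced $R\subset P$ and every $J\subset Q$. If $j=|J|>q/2$, then $q-j\le k\le j$. So \eqref{G}, for $R\cup J$ and its complement, says that
$$-(r-2+k)\le\wt_{R\cup J}F\le r-2+2j-k.$$
This is a string of $r+j-1=|R\cup J|-1$ weights. If $j=q/2$, it says that the weights lie in $[-m,m]$. By Proposition~\ref{window}, $\cG\cong\cD_{a^t}(m)$.

For $E\subset Q$, let $e=|E|$, and let $\cO(E)$ have degree $1$ on the factors in $E$ and degree $0$ on the others. The projective bundle theorem decomposes $D(\cY)$ into components $\pi^*D(\cX_{a'})\otimes\cO(E)$. They are ordered by increasing $e$, and those with the same $e$ are orthogonal. The component of $F$ indexed by $E$ is $\pi^*F_E\otimes\cO(E)$, where
$$F_E=R\pi_*\bigl(F\otimes\cO(E)^{-1}\otimes\cO(Q\setminus E)^{-2}\bigr)[q-e].$$
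Indeed, this functor inverts the embedding of the component indexed by $E$ and kills the others. Put $m_e=r-2+|e-k|$. We claim that
\begin{equation}\label{key}
F\in\cG\quad\Longleftrightarrow\quad F_E\in\cD_{a'}(m_e)\text{ for all }E\subset Q.
\end{equation}
The parities agree. The weight of $\cO(E)$ at $z_{R\cup J}$ is $2|E\cap J|-e$, and
$$m_e+2|E\cap J|-e=r-2+\max\bigl(k-2|E\setminus J|,\ 2|E\cap J|-k\bigr).$$
This is at most the bound in \eqref{G}, which proves the implication from right to left.

Conversely, let $F\in\cG$. At $z_{R\cup J}$, the line bundle $\cO(E)^{-1}\otimes\cO(Q\setminus E)^{-2}$ has weight $2|Q\setminus J|-e-2|J\setminus E|$. Lemma~\ref{estimate}, applied to the fiber of $\pi$ over $z_R$, gives
\begin{align*}
\wt_RF_E&\le\max_{J\subset Q}\Bigl(r-2+\max(k,\,2|J|-k)-e-2|J\setminus E|\Bigr)\\
&\le r-2+\max(k-e,\,e-k)=m_e,
\end{align*}
where we used $|J|-|J\setminus E|\le e$. This proves \eqref{key}, and hence
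$$\cG=\bigl\langle\pi^*\cD_{a'}(m_e)\otimes\cO(E):E\subset Q\bigr\rangle.$$
Since $2m_e\ge|P|-4$, the inductive hypothesis applies to each $\cD_{a'}(m_e)$. The line bundle $\cO(E)$ is linearized under the stabilizer of $E$ in $\Gamma_a=\Gamma_{a'}\times S_Q$, so Lemma~\ref{glue} completes the proof.
\end{proof}

\begin{ex}\label{equal}
For equal weights we have $P=\emptyset$ and $r=0$. If $k$ is $\lfloor n/2\rfloor$ or $\lfloor n/2\rfloor+1$, the resulting collection in $\cD_a(k-2)$ is
$$\{V_l\otimes\cO(E):\ 0\le l\le|e-k|-2,\quad l\equiv e-k\bmod2\}.$$
For odd $n$ and even $k$ these are the bundles $F_{l,E}$ of \cite[Theorem~1.2]{CT}.
\end{ex}

\section{Equivariant exceptional collections on the Kirwan resolutions}\label{kirwan}

In this section we prove Theorem~\ref{GIT}. Only even objects occur, so we now take quotients by $\PGL_2$. If there are no balanced sets, then $\M_a=\cX_a$ and Theorem~\ref{stack} applies. Otherwise $n$ is even, and we put
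$$c=n/2-1,\qquad h=\lfloor c/2\rfloor.$$
Since $4h\ge n-4$, Theorem~\ref{stack} applies to $\cD_a(2h)$. We embed this category in $D(\M_a)$ and describe its orthogonal. For a general comparison of noncommutative resolutions with stacky Kirwan resolutions, see \cite{SVdB}.

We begin with a collection on $\delta=\PP^{c-1}\times\PP^{c-1}$. It is a symmetric version of the parallelogram collections of Borisov and Hua \cite{BH}. For $p=(x,y)\in\ZZ^2$, write $\sigma(p)=x+y$. Let $\Sigma\subset\ZZ^2$ consist of the points such that either
$$|x-y|<c/2\ \text{ and }\ 2-2c\le x+y\le1,$$
or
$$|x-y|=c/2\ \text{ and }\ 2-c\le x+y\le1.$$

\begin{lemma}\label{band}
\textup{(i)} If $p,p'\in\Sigma$ are distinct and $\sigma(p')\le\sigma(p)$, then $\cO(p'-p)$ is acyclic on $\delta$.

\textup{(ii)} The line bundles $\cO(p)$, $p\in\Sigma$, generate $D(\delta)$.
\end{lemma}

\begin{proof}
(i) Let $(x,y)=p'-p$. Then $1-2c\le x+y\le0$ and $|x-y|\le c$. Moreover, $|x-y|=c$ implies $x+y\ge1-c$. If $\cO(x,y)$ is not acyclic, each coordinate is either $\ge0$ or $\le-c$. Both cannot be $\ge0$, since $p\ne p'$, and both cannot be $\le-c$. In the remaining case $\{x,y\}=\{0,-c\}$, which contradicts $x+y\ge1-c$.

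(ii) The case $c=1$ is trivial, so let $c\ge2$. Call an integer $y$ \emph{complete} if all $\cO(x,y)$, $x\in\ZZ$, are generated. By symmetry, all $\cO(y,x)$ are then generated too. By the Koszul complex, $c$ consecutive values of $x$ suffice to make $y$ complete, and it suffices to find $c$ consecutive complete integers.

Let $g=c-1-h$. If
\begin{equation}\label{rows}
3-2c+g\le2y\le-g,
\end{equation}
then $\Sigma$ contains the $c$ points $(x,y)$ with $y-g\le x\le y+h$, so $y$ is complete. Such integers exist. Let $[\alpha,\beta]$ be an interval of complete integers containing all solutions of \eqref{rows}, and suppose it has fewer than $c$ elements. We show that it can be enlarged.

If $\alpha+\beta\le1-c$, take $y=\beta+1$. Then $y\le0$ and $2y\ge1-g$, so $(x,y)\in\Sigma$ for $y\le x\le1-y$. The bundles $\cO(x,y)$ with $\alpha\le x\le\beta$ are already generated. This gives $1-\alpha-\beta\ge c$ consecutive values of $x$.

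If $\alpha+\beta\ge2-c$, take $y=\alpha-1$. Then $y\ge1-c$ and $2y\le2-2c+g$, so $(x,y)\in\Sigma$ for $2-2c-y\le x\le y$. Together with $[\alpha,\beta]$, this gives $\alpha+\beta+2c-2\ge c$ consecutive values of $x$. In either case $y$ is complete.
\end{proof}

\begin{notn}
Blow up $\cX_a$ along the closed orbits of the points $z_I$, for balanced $I$, and delete the proper transforms of the $S_I$. The resulting stack $\widetilde\cX$ has coarse space $\M_a$. This is the description of $\M_a$ as a Kirwan resolution \cite{KM}, \cite[\S2]{CT}; the charts below give it over $\ZZ$. We obtain equivariant morphisms and a functor
$$\cX_a\xleftarrow{\ \mu\ }\widetilde\cX\xrightarrow{\ \rho\ }\M_a,\qquad\Phi=\rho_*\mu^*.$$
Both morphisms are the identity over the stable locus $\cX^s=\cX_a\setminus\bigcup S_I$.

For balanced $I$, let $\cU_I\subset\cX_a$ be the locus where no marking in $I$ meets a marking in $I^c$. Put one marking of $I$ at $\infty$ and one marking of $I^c$ at $0$. Let $1/u_1,\dots,1/u_c$ and $v_1,\dots,v_c$ be the positions of the other markings of $I$ and $I^c$. Then
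$$\cU_I=[\Spec A/\mathbb G_m],\qquad A=\ZZ[u,v][1/f],\qquad f=\prod(1-u_iv_j),$$
with $\deg u_i=1$ and $\deg v_j=-1$. Let $L_w$ be the line bundle on $\cU_I$ with sections $A_w$. Its weight at $z_I$ is $\pm2w$.

The corresponding open subset $U_I\subset\M_a$ is the locus $f\ne0$ in the total space of $\cO(-1,-1)$ over $\delta=\delta_I$. In Cox coordinates $(\bar u,\bar v,t)$, the universal curve has a node $xy=t$, and the markings are given by $\bar u$ and $\bar v$ on its two branches. The map $\rho$ extracts a square root $s$ of $t$, and $\mu$ is given by $u=s\bar u$, $v=s\bar v$. In particular $\rho_*$ is exact.

A Laurent monomial of bidegree $(\alpha,\beta)$ in $(u,v)$ has order $\alpha+\beta$ in $s$. Taking those with $\alpha-\beta=w$ and $\alpha+\beta\ge0$, we find
$$\Phi(L_w)=\cO(p_w),\qquad p_w=(\lceil w/2\rceil,\lceil-w/2\rceil).$$
The points $p_w$ with $|w|\le h$ are exactly the points of $\Sigma$ with $\sigma\ge0$. Let $\Sigma^-$ be the set of the remaining points. If $p\in\Sigma^-$, then $p+(1,1)\in\Sigma$.
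\end{notn}

\begin{lemma}\label{faithful}
The restriction to $\cU_I$ of an object of $\cD_a(2h)$ lies in the thick subcategory generated by the $L_w$ with $|w|\le h$. The functor $\Phi$ is fully faithful on $\cD_a(2h)$.
\end{lemma}

\begin{proof}
Let $\cT_j$ be the thick subcategory generated by the $L_w$ with $|w|\le j$. These subcategories exhaust $D(\cU_I)$. If $j>h$, then $2j>c$. The Koszul resolutions of $S_I$ and $S_{I^c}$, together with Lemma~\ref{local}(a), then give
$$\cT_j=\langle\cO_{S_I}(2j),\ \cO_{S_{I^c}}(2j),\ \cT_{j-1}\rangle.$$
An object with weights in $[-2h,2h]$ has no maps to shifts of the first two terms. So if it lies in $\cT_j$, it lies in $\cT_{j-1}$. This proves the first statement.

Cover $\cX_a$ by $\cX^s$ and the $\cU_I$, and cover $\M_a$ by $\cX^s$ and the $U_I$. Intersections of distinct members lie in $\cX^s$, where $\Phi$ is the identity. By Mayer--Vietoris and the first statement, it suffices to check full faithfulness on the bundles $L_w$, $|w|\le h$, on one chart. Let $(x,y)=p_{w'}-p_w$. Then
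$$\RHom_{U_I}(\cO(p_w),\cO(p_{w'}))=\Bigl(\bigoplus_{j\ge0}R\Gamma(\delta,\cO(x+j,y+j))\Bigr)[1/f].$$
There is no higher cohomology, because $x,y\ge-h>-c$. We have $x-y=w'-w$, and $\min(x,y)\le0$ because $x+y\le1$. Thus every monomial of degree $w'-w$ occurs, and the right side is $A_{w'-w}=\RHom(L_w,L_{w'})$. This identification is induced by $\Phi$, as one sees on $\cX^s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{GIT}]
The divisors $\delta=\delta_I$, one for each pair $\{I,I^c\}$, are pairwise disjoint. For $p,p'\in\ZZ^2$ there is an exact triangle
\begin{multline}\label{ext}
R\Gamma(\delta,\cO(p'-p))\to\RHom_{\M_a}(\cO_\delta(p),\cO_\delta(p'))\\
\to R\Gamma\bigl(\delta,\cO(p'-p-(1,1))\bigr)[-1].
\end{multline}
Let $p,p'\in\Sigma^-$ and $\sigma(p')\le\sigma(p)$. By Lemma~\ref{band}(i), the last term vanishes, and so does the first unless $p=p'$. Hence the sheaves $\cO_\delta(p)$, for all $\delta$ and all $p\in\Sigma^-$, form an exceptional collection in order of increasing $\sigma(p)$. Those with the same $\sigma(p)$ are orthogonal.

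This collection is equivariant. Indeed, $\Sigma^-$ is symmetric, and $\delta_I$ is canonically the product of the projectivizations of $\ZZ^I/\ZZ$ and $\ZZ^{I^c}/\ZZ$. The permutation action on the sum of these two lattices provides the linearizations.

By Lemmas~\ref{band}(i) and~\ref{faithful}, $\RHom(\Phi F,\cO_\delta(p))=0$ for $F\in\cD_a(2h)$ and $p\in\Sigma^-$. So these sheaves, followed by the image under $\Phi$ of the collection of Theorem~\ref{stack}, form an equivariant exceptional collection. Let $\cC$ be the admissible subcategory which it generates. It remains to show that $\cC^\perp=0$.

Fix $I$, and let $K$ be the Koszul complex of the functions $u_iv_j$. On $\cU_I$ it is supported on $S_I\cup S_{I^c}$, and on $U_I$ it is supported on $\delta$. These loci are closed in $\cX_a$ and $\M_a$ respectively, so tensor products with $K$ extend by zero. Consider the thick subcategory
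$$\{F\in D(U_I):F\otimes K\in\cC\}.$$
It contains $\cO(p_w)$ for $|w|\le h$, since $\cO(p_w)\otimes K=\Phi(L_w\otimes K)$. It contains $\cO_\delta(p)$ for $p\in\Sigma^-$, since the differentials of $K$ vanish on $\delta$. By the sequences
$$0\to\cO(p+(1,1))\to\cO(p)\to\cO_\delta(p)\to0,$$
it contains $\cO(p)$ for all $p\in\Sigma$. By Lemma~\ref{band}(ii), it then contains $\cO(p)$ and $\cO_\delta(p)$ for all $p\in\ZZ^2$. As $\cO_\delta(p)$ is a summand of $\cO_\delta(p)\otimes K$, every $\cO_\delta(p)$ belongs to $\cC$.

It follows that any $H\in\cC^\perp$ vanishes near all the divisors $\delta$. Extend $H|_{\cX^s}$ to an object $F$ on $\cX_a$. It lies in $\cD_a(m)$ for some large even $m$. Since $2h+2\ge n/2$, Lemma~\ref{shrink} allows us to move $F$ into $\cD_a(2h)$ without changing it on $\cX^s$. Then
$$0=\RHom(\Phi F,H)=\RHom_{\cX^s}(H|_{\cX^s},H|_{\cX^s}),$$
and so $H=0$.
\end{proof}

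\begin{rmk}
Our sheaves on $\delta$ differ from those in \cite[Notation~1.9]{CT}, and a change is necessary. On $\PP^t\times\PP^t$ with $t\ge4$, that list contains
$$\cO_\delta(0,-2),\quad\cO_\delta(-t,-1),\quad\cO_\delta(-2,0),\quad\cO_\delta(-1,-t).$$
By \eqref{ext}, each of these has nonzero $\RHom$ to the next one, cyclically. So they cannot be ordered into an exceptional collection. The sheaves indexed by $\Sigma^-$ avoid this difficulty.
\end{rmk}

\section{Non-projective modular compactifications}\label{nonproj}

In this section we work over a field.

\begin{proof}[Proof of Theorem~\ref{sharp}]
We prove the second statement first. Applying \eqref{blowup} repeatedly to $\M_{0,n}\to\M_\cK$ writes $K_0(\M_{0,n})$ as the direct sum of $K_0(\M_\cK)$ and lattices induced from groups $K_0(\M_{\cK''})$ with fewer markings. The latter are stably permutation by induction, and $K_0(\M_{0,n})$ is permutation by Theorem~\ref{main}. Hence $K_0(\M_\cK)$ is stably permutation.

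Now let $\cK_0$ be the six-vertex triangulation of the real projective plane, that is, the icosahedron modulo the antipodal map. Every pair is an edge, and exactly one of any two complementary triples is a face. The group $A_5$ acts transitively on the $6$ vertices, the $15$ edges and the $10$ triangles. Denote the corresponding permutation lattices by $\Lambda_6$, $\Lambda_{15}$ and $\Lambda_{10}$.

The non-faces of $\cK_0$ form a heavy family $\cH$, and all $\cK_0$-stable curves are irreducible. Returning to $\SL_2$-quotients, put $K^\epsilon=K_0(D^\epsilon(\cX_\cH))$, so that $K^0=K_0(\M_{\cK_0})$. Let $a$ be the equal weights. By Proposition~\ref{window}, $D^1(\cX_\cH)\cong\cD_a(1)$. By Lemma~\ref{shrink}, applied to the orbit of triangles, and Proposition~\ref{window}, $\cD_a(2)$ decomposes into ten exceptional objects and $D^0(\cX_\cH)$. Example~\ref{equal} with $k=4$ and $k=3$ therefore gives
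\begin{equation}\label{lattices}
K^0\oplus\Lambda_{10}\cong\ZZ^3\oplus\Lambda_6\oplus\Lambda_{15},\qquad K^1\cong\ZZ^2\oplus\Lambda_6^{\oplus2}.
\end{equation}

For $n=6+q$, let $\cK$ be the join of $\cK_0$ with the full simplex on $q$ further vertices. Then $\M_\cK$ is the $q$-th fiber power of the universal curve over $\M_{\cK_0}$. Write $L$ for the $A_5$-lattice $K_0(\M_\cK)$. It equals $K^0$ if $q=0$, and $(K^0\oplus K^1)^{\oplus2^{q-1}}$ if $q>0$. It suffices to show that $L$ is not a permutation lattice.

Let $\chi_d$ denote an irreducible character of $A_5$ of degree $d$. The characters of $\Lambda_6$, $\Lambda_{10}$ and $\Lambda_{15}$ are
$$1+\chi_5,\qquad1+\chi_4+\chi_5,\qquad1+\chi_4+2\chi_5.$$
By \eqref{lattices}, $L$ has character $2^q(4+2\chi_5)$. The only transitive $A_5$-sets whose characters involve no constituent other than $1$ and $\chi_5$ have sizes $1$ and $6$. Indeed, any other stabilizer either lies in $A_4$ or $S_3$, and then $\chi_4$ occurs, or is cyclic of order $5$, and then $\chi_3$ occurs. So if $L$ were a permutation lattice, we would have
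\begin{equation}\label{forced}
L\cong(\ZZ^2\oplus\Lambda_6^{\oplus2})^{\oplus2^q}.
\end{equation}

Let $V\subset A_5$ be a Klein four-group. For a lattice $\Lambda$, let $\nu(\Lambda)$ be the number of cyclic summands of order $4$ in the Tate cohomology group $\widehat H^0(V,\Lambda)$. This invariant is additive, and on a permutation lattice it counts the basis elements fixed by $V$. Thus $\nu(\Lambda_6)=\nu(\Lambda_{10})=0$ and $\nu(\Lambda_{15})=3$. By \eqref{lattices}, $\nu(K^0)=6$ and $\nu(K^1)=2$, so $\nu(L)>2^{q+1}$. But \eqref{forced} gives $\nu(L)=2^{q+1}$, a contradiction.
\end{proof}

\begin{thebibliography}{MSAX}

\bibitem[AG]{AG} V.~Alexeev and G.~M.~Guy, \emph{Moduli of weighted stable maps and their gravitational descendants}, J. Inst. Math. Jussieu \textbf{7} (2008).

\bibitem[Ba]{Bakhtary} P.~Bakhtary, \emph{Tilting bundles on blowups along smooth centers}, arXiv:2612.43269.

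\bibitem[BFK]{BFK} M.~Ballard, D.~Favero and L.~Katzarkov, \emph{Variation of geometric invariant theory quotients and derived categories}, J. Reine Angew. Math. \textbf{746} (2019).

\bibitem[BH]{BH} L.~Borisov and Z.~Hua, \emph{On the conjecture of King for smooth toric Deligne--Mumford stacks}, Adv. Math. \textbf{221} (2009).

\bibitem[BS]{BS} D.~Bergh and O.~Schn\"urer, \emph{Conservative descent for semi-orthogonal decompositions}, Adv. Math. \textbf{360} (2020).

\bibitem[CT]{CT} A.-M.~Castravet and J.~Tevelev, \emph{Derived category of moduli of pointed curves -- II}, arXiv:2002.02889.

\bibitem[CT1]{CT1} A.-M.~Castravet and J.~Tevelev, \emph{Derived category of moduli of pointed curves -- I}, Algebr. Geom. \textbf{7} (2020).

\bibitem[CT2]{CT2} A.-M.~Castravet and J.~Tevelev, \emph{Exceptional collections on certain Hassett spaces}, \'Epijournal G\'eom. Alg\'ebrique \textbf{4} (2020), Article 20.

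\bibitem[Ha]{Hassett} B.~Hassett, \emph{Moduli spaces of weighted pointed stable curves}, Adv. Math. \textbf{173} (2003).

\bibitem[HL]{HL} D.~Halpern-Leistner, \emph{The derived category of a GIT quotient}, J. Amer. Math. Soc. \textbf{28} (2015).

\bibitem[Ke]{Keel} S.~Keel, \emph{Intersection theory of moduli space of stable $n$-pointed curves of genus zero}, Trans. Amer. Math. Soc. \textbf{330} (1992).

\bibitem[KM]{KM} Y.-H.~Kiem and H.-B.~Moon, \emph{Moduli spaces of weighted pointed stable rational curves via GIT}, Osaka J. Math. \textbf{48} (2011).

\bibitem[MSAX]{MSAX} H.-B.~Moon, C.~Summers, J.~von Albade and R.~Xie, \emph{Birational contractions of $\M_{0,n}$ and combinatorics of extremal assignments}, J. Algebraic Combin. \textbf{47} (2018).

\bibitem[Or]{Orlov} D.~Orlov, \emph{Projective bundles, monoidal transformations, and derived categories of coherent sheaves}, Russian Acad. Sci. Izv. Math. \textbf{41} (1993).

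\bibitem[Sa]{Sanchez} M.~Sanchez, \emph{Derived categories of permutahedral and stellahedral varieties}, arXiv:2311.04203.

\bibitem[Sm]{Smyth} D.~I.~Smyth, \emph{Towards a classification of modular compactifications of $\mathcal M_{g,n}$}, Invent. Math. \textbf{192} (2013).

\bibitem[\v SV]{SVdB} \v S.~\v Spenko and M.~Van den Bergh, \emph{Comparing the Kirwan and noncommutative resolutions of quotient varieties}, J. Reine Angew. Math. \textbf{801} (2023).

\bibitem[Te]{Teleman} C.~Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. \textbf{152} (2000).

\bibitem[Wu]{Wuebben} B.~J.~Wuebben, \emph{Fan symmetries and exceptional collections on toric Fano varieties}, arXiv:2612.13018.

\end{thebibliography}
\end{document}
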